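\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title[Non-vanishing of reduced cohomology]{On the non-vanishing of reduced cohomology for weakly almost periodic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\redcohom}{\bar{H}_c}
\newcommand{\WAP}{\mathcal{WAP}_{\mathrm{ap}}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\begin{abstract}
We show that the vanishing theorems for higher rank groups have no counterpart for reflexive Banach spaces, even in reduced cohomology. A semisimple Lie group with a $d$-dimensional symmetric space has a mixing isometric representation on a reflexive space with non-zero reduced cohomology in all degrees $1,\ldots,d-1$, and so do its cocompact lattices. Every infinite finitely generated linear group acts isometrically on a reflexive space without almost fixed points. We also determine exactly which finitely generated non-amenable groups have no reduced first cohomology with mixing coefficients. This gives a converse to the theorem of Bader, Rosendal and Sauer on groups with infinite center.
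\end{abstract}

\maketitle

\section{Introduction}

Banach spaces are taken to be real; the complex case of our results follows by complexification. For a topological group $G$, a \emph{Banach $G$-module} is a Banach space $V$ with a strongly continuous and uniformly bounded linear action of $G$. The \emph{reduced cohomology} $\redcohom^n(G,V)$ is the space of continuous $n$-cocycles modulo the closure of the coboundaries in the compact-open topology. We omit the subscript when $G$ is discrete. The space $\redcohom^1(G,V)$ vanishes precisely when every continuous affine action $\alpha$ with the given linear part \emph{almost fixes a point}, that is, when
\[
\inf_{v\in V}\ \sup_{g\in K}\norm{\alpha(g)v-v}=0\qquad\text{for all compact }K\subseteq G.
\]

\begin{defin}
A Banach $G$-module $V$ is \emph{weakly almost periodic (wap)} if its orbits are relatively weakly compact. For locally compact $G$, it is \emph{mixing} if the function $g\mapsto\psi(gv)$ vanishes at infinity for all $v\in V$ and $\psi\in V^*$.
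\end{defin}

Reflexive modules and mixing modules are wap.

The cohomology of wap modules was first studied by U.~Bader, C.~Rosendal and R.~Sauer~\cite{brs}. They found that several vanishing theorems for unitary representations hold for all wap modules, provided that one works with reduced cohomology. For example, a discrete group with infinite center has no reduced cohomology in any mixing module \cite[Corollary~5]{brs}. Y.~Cornulier and R.~Tessera~\cite{ct} then extended Delorme's vanishing theorem for solvable Lie groups to wap modules.

The strongest vanishing theorems, however, concern simple groups of rank $r\geqslant2$ and their lattices. As conjectured by U.~Bader, A.~Furman, T.~Gelander and N.~Monod~\cite{bfgm}, these groups fix a point whenever they act isometrically on a uniformly convex space. This is due to V.~Lafforgue~\cite{lafforgue} and B.~Liao~\cite{liao} over non-archimedean fields, and to I.~Oppenheim~\cite{oppenheim} and T.~de~Laat and M.~de~la~Salle~\cite{dlds} over the reals. For simple Lie groups and their lattices, the cohomology of unitary representations without invariant vectors vanishes in all degrees below $r$, and Bader and Sauer conjecture the same for superreflexive coefficients \cite{bs1,bs2}.

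For reflexive coefficients, no such theorem can hold in unreduced cohomology. Indeed, by N.~Brown and E.~Guentner~\cite{bg} and U.~Haagerup and A.~Przybyszewska~\cite{hp}, every second countable locally compact group acts properly on a reflexive space. But their cocycles are limits of coboundaries by construction. This leaves open whether higher rank rigidity survives in the reduced cohomology of wap modules. Our main result is that it fails in every degree.

\begin{thm}\label{thm: all degrees}
Let $G$ be a connected non-compact semisimple Lie group with trivial center, and let $d$ be the dimension of its symmetric space. Let $H$ be either $G$ or a cocompact lattice in $G$. Then there is a separable, reflexive, mixing, isometric $H$-module $V$ such that
\[
\redcohom^n(H,V)\neq0\qquad\text{for all }1\leqslant n\leqslant d-1.
\]
\end{thm}

The range of degrees is optimal. A mixing module has neither invariant vectors nor invariant functionals, which excludes degree $0$ and, by Poincar\'e duality, degree~$d$. For simple $G$, the examples previously known to us, such as those from unitary representations~\cite{bw} and from $L^p$-cohomology \cite{pansu,br}, all lie in degrees at least the rank.

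In degree one we need neither a Lie group nor cocompactness.

\begin{thm}\label{thm: cat0}
Let a topological group $G$ act continuously by isometries on a proper ${\rm CAT}(0)$ space $X$ with base point $o$. Assume that there is no $G$-invariant probability measure on the visual compactification $\overline X=X\cup\partial X$. Then $G$ has a continuous affine isometric action $\alpha$ on a separable reflexive space $V$ which does not almost fix a point. Moreover, as $d(go,o)\to\infty$, we have $\norm{\alpha(g)0}\to\infty$, and the linear part satisfies $gv\to0$ weakly for all $v\in V$.
\end{thm}

The hypothesis holds for non-compact semisimple groups over local fields, since their flag varieties carry no invariant probability measure. It passes to every lattice $\Gamma$, by averaging over $G/\Gamma$. Thus, for instance, ${\rm SL}_3(\Z)$ acts properly on a reflexive space with mixing linear part and without almost fixed points.

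Following \cite{ct}, a group has \emph{property $\WAP$} if $\redcohom^1(G,V)=0$ for every wap module $V$ in which no non-zero vector has a relatively norm compact orbit. Cornulier and Tessera proved this property for amenable connected Lie groups and for finitely generated amenable subgroups of ${\rm GL}_m(\Q)$. Theorem~\ref{thm: cat0} supplies the converse.

\begin{cor}\label{cor: linear}\leavevmode
\begin{enumerate}
\item[(a)] A connected Lie group has property $\WAP$ if and only if it is amenable.
\item[(b)] A finitely generated linear group, over any field, with property $\WAP$ is virtually solvable. For finitely generated subgroups of ${\rm GL}_m(\Q)$ the two conditions are equivalent.
\item[(c)] Every infinite finitely generated linear group has an affine isometric action on a reflexive space which does not almost fix a point.
\end{enumerate}
\end{cor}

We next ask what is responsible for vanishing in general. Let $G$ be a group with a finite symmetric generating set $S$. A \emph{flow} on $G$ is a family $\Phi=(\Phi_s)_{s\in S}$ of real functions on $G$, not necessarily bounded. Here $\Phi_s(x)$ is the amount sent along the edge from $x$ to $xs$. Set
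\begin{equation}\label{eq: div}
\dv\Phi(x)=\sum_{s\in S}\bigl(\Phi_s(x)-\Phi_s(xs^{-1})\bigr),\qquad (g\Phi)_s(x)=\Phi_s(g^{-1}x).
\end{equation}
We call $\Phi$ \emph{asymptotically invariant} if $g\Phi-\Phi$ vanishes at infinity for every $g\in G$. For an element $\nu$ of the convolution algebra $\ell^1(G)$, let
\[
\norm\nu_T=\inf\Bigl\{\sum_{t\in S}\norm{J_t}_1\ \Big|\ J_t\in\ell^1(G),\ \nu=\sum_{t\in S}(J_t-t^{-1}J_t)\Bigr\}\in[0,\infty].
\]
This is the cost of transporting the positive part of $\nu$ to its negative part by \emph{left} multiplications.

\begin{defin}
An \emph{asymptotic center} of $G$ is a sequence $\mu_n\in\ell^1(G)$ which tends to $0$ pointwise and satisfies
\[
\sum_{x\in G}\mu_n(x)=1,\qquad\sup_n\norm{\mu_n-\mu_ns}_T<\infty\quad\text{for all }s\in S.
\]
\end{defin}

The point masses at distinct central elements form an asymptotic center. Further examples are given in Section~\ref{sec: flows}.

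\begin{thm}\label{thm: criterion}
For a finitely generated group $G$, the following are equivalent.
\begin{enumerate}
\item $\bar H^1(G,V)\neq0$ for some mixing Banach $G$-module $V$.
\item $G$ has a proper affine isometric action on a separable reflexive space, with mixing linear part, which does not almost fix a point.
\item There is an asymptotically invariant flow $\Phi$ on $G$ with $\dv\Phi=1$.
\end{enumerate}
These imply the following condition, and they are equivalent to it if $G$ is non-amenable.
\begin{enumerate}
\item[(4)] $G$ has no asymptotic center.
\end{enumerate}
\end{thm}

So, for non-amenable groups and mixing coefficients, a weak form of the mechanism found in \cite{brs} is the only cause of vanishing in degree one. The implication (1)$\Rightarrow$(4) is close in spirit to vanishing arguments of R.~Tessera~\cite{tessera} and A.~Gournay~\cite{gournay}. The main point is the converse.

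R.~Boutonnet, A.~Ioana and J.~Peterson~\cite{bip} introduced the class of \emph{properly proximal} groups. It contains the non-elementary convergence groups and the non-amenable bi-exact groups, and it is closed under finite direct products.

\begin{cor}\label{cor: pp}
Every finitely generated properly proximal group satisfies the conditions of Theorem~\ref{thm: criterion}.
\end{cor}

The closest earlier result is due to I.~Ishan, J.~Peterson and L.~Ruth~\cite{ipr}. They characterize proper proximality by the existence of a bounded cocycle, with values in the mixing part of a dual module, which is non-trivial in bounded cohomology. There the cohomology is unreduced and the module cannot be reflexive.

\begin{rem}
It is asked in \cite{brs} whether Shalom's formula
\[
\redcohom^1(G_1\times G_2,V)\cong\redcohom^1(G_1,V^{G_2})\oplus\redcohom^1(G_2,V^{G_1})
\]
holds for wap, or at least uniformly convex, coefficients. For mixing $V$ and non-compact factors the right-hand side is zero. Hence Theorem~\ref{thm: all degrees}, applied to a product, shows that the formula fails for reflexive coefficients. Our method does not address uniformly convex spaces.
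\end{rem}

\begin{rem}
We have not been able to remove linearity from Corollary~\ref{cor: linear}(c). A finitely generated group without property (T) has a unitary representation with non-zero reduced first cohomology~\cite{shalom}. By Theorem~\ref{thm: criterion}, a counterexample would therefore be a Kazhdan group all of whose infinite quotients have an asymptotic center. We also do not know whether (4) implies (3) for infinite amenable groups.
\end{rem}

The proofs rest on one observation. A flow of divergence one cannot be almost invariant in the supremum norm, because an invariant flow has divergence zero. It can nevertheless be invariant at infinity. In Section~\ref{sec: mixing} we recall how to pass from the supremum norm to a reflexive norm. Sections~\ref{sec: flows} and~\ref{sec: forms} treat flows and their analogues in higher degrees, and Section~\ref{sec: proofs} contains the proofs of the statements above.

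\section{Mixing representations: examples and interpolation}\label{sec: mixing}

In this section, $L$ is a second countable locally compact group and all modules are isometric.

\begin{exa}\label{exa: c0}
A bounded sequence in $C_0(L)$ which tends to $0$ pointwise tends to $0$ weakly, by dominated convergence. Hence $C_0(L)$ is a mixing module for left translation. For the same reason, if $L$ acts properly and isometrically on a Riemannian manifold, then the continuous $m$-forms vanishing at infinity are a mixing module for the supremum norm.
\end{exa}

\begin{exa}\label{exa: permanence}
Closed submodules and $\ell^2$-sums of mixing modules are mixing. So is the dual of a reflexive mixing module.

Let $\Gamma\leqslant L$ be a cocompact lattice with a relatively compact Borel fundamental domain $D$, and let $V$ be a separable reflexive mixing $\Gamma$-module. The induced module $L^2(D,V)$ is separable and reflexive, with dual $L^2(D,V^*)$. The action has the form $(gf)(x)=\gamma(g,x)f(g^{-1}\cdot x)$, where $\gamma(g,x)\in\Gamma$ tends to infinity with $g$, uniformly in $x\in D$. Testing on simple functions shows that it is mixing. By the topological version of Shapiro's lemma (see \cite{blanc} and \cite[Ch.~III]{guichardet}),
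\begin{equation}\label{eq: shapiro}
\redcohom^n\bigl(L,L^2(D,V)\bigr)\cong\bar H^n(\Gamma,V).
\end{equation}
\end{exa}

We shall use the interpolation theorem of W.~Davis, T.~Figiel, W.~Johnson and A.~Pe{\l}czy\'nski \cite[Lemma~1]{dfjp}.

\begin{thm}[Davis--Figiel--Johnson--Pe{\l}czy\'nski]\label{thm: dfjp}
Let $W$ be a weakly compact, convex, symmetric subset of a Banach space $E$ with unit ball $B$. Let $\norm\cdot_n$ be the gauge of $2^nW+2^{-n}B$. Then
\[
V=\Bigl\{v\in E\ \Big|\ \norm v_V^2=\sum_{n\geqslant1}\norm v_n^2<\infty\Bigr\}
\]
is a reflexive Banach space containing $W$, and the inclusion $V\to E$ is bounded.
\end{thm}

It is well known that this construction is equivariant; see M.~Megrelishvili~\cite{megrelishvili}. We need the following form.

\begin{lem}\label{lem: interpolation}
Let $E$ be a separable mixing $L$-module and let $C_1,C_2,\ldots$ be norm compact subsets of $E$. Then there is a separable reflexive mixing $L$-module $V\subseteq E$, with bounded equivariant inclusion, which contains each $C_i$ and induces on it the same topology as $E$.
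\end{lem}

\begin{proof}
Choose $\epsilon_i>0$ so that $C=\{0\}\cup\bigcup_i\epsilon_iC_i$ is norm compact. Since $E$ is wap, every sequence in $L\cdot C$ has a weakly convergent subsequence. By the theorems of Eberlein--\v Smulian and Krein, $W=\overline{\rm conv}(\pm L\cdot C)$ is weakly compact.

Let $V$ be as in Theorem~\ref{thm: dfjp}. The norms $\norm\cdot_n$ are $L$-invariant and equivalent to that of $E$, and $V$ is the diagonal in the $\ell^2$-sum of the modules $(E,\norm\cdot_n)$. So $V$ is a separable mixing module. Finally, $\norm w_n\leqslant2^{-n}$ for $w\in W$. The series defining $\norm{w-w'}_V^2$ therefore converges uniformly on $W\times W$, and the two norm topologies agree on $W$.
\end{proof}

\section{Flows of constant divergence}\label{sec: flows}

Bounded flows of positive divergence are the Ponzi schemes by which J.~Block and S.~Weinberger~\cite{block} characterize non-amenability. We turn asymptotically invariant flows into affine actions.

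Let $L$ be a second countable locally compact group with a continuous proper length function $\ell$, and let $S\subseteq L$ be any finite set. The formulas \eqref{eq: div} make sense for $\Phi\in C(L)^S$, and the divergence commutes with the action of $L$.

\begin{lem}\label{lem: flow}
Suppose that $\Phi\in C(L)^S$ has divergence $1$ and that $g\mapsto g\Phi-\Phi$ is a continuous map from $L$ to $C_0(L)^S$. Then $L$ has a continuous affine isometric action $\alpha$ on a separable reflexive space $V$, with mixing linear part, such that for some $c>0$ and all $g\in L$, $v\in V$,
\[
\norm{\alpha(g)0}\geqslant c\sqrt{\ell(g)}\qquad\text{and}\qquad\sum_{s\in S}\norm{\alpha(s)v-v}\geqslant c.
\]
\end{lem}

\begin{proof}
Put $f=\sqrt\ell$. Since $|\ell(g^{-1}x)-\ell(x)|\leqslant\ell(g)$, we have $gf-f\in C_0(L)$ and $\norm{gf-f}_\infty=\sqrt{\ell(g)}$. Thus $b(g)=(g\Phi-\Phi,\,gf-f)$ is a continuous cocycle with values in the mixing module
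\[
E=\{\Psi\in C_0(L)^S\mid\dv\Psi=0\}\oplus C_0(L).
\]
Apply Lemma~\ref{lem: interpolation} to the images under $b$ of countably many compact sets whose interiors cover $L$. Then $b$ is a continuous cocycle with values in $V$. Let $\alpha(g)v=gv+b(g)$, and choose $c>0$ with $\norm\cdot_V\geqslant c\norm\cdot_\infty$. The first inequality is clear.

For the second, let $\Psi$ be the first component of $v\in V$ and put $\Theta=\Phi+\Psi$. The first component of $\alpha(s)v-v$ is $s\Theta-\Theta$, and
\[
\sum_{s\in S}\norm{s\Theta-\Theta}_\infty\geqslant\sum_{s\in S}\bigl(\Theta_s(e)-\Theta_s(s^{-1})\bigr)=\dv\Theta(e)=1.\qedhere
\]
\end{proof}

Our first source of flows is the following standard duality argument.

\begin{lem}\label{lem: no measure}
Let a group $G$ act by homeomorphisms on a compact Hausdorff space $K$ without preserving a Radon probability measure. Then there are a finite set $S\subseteq G$ and functions $F_s\in C(K)$ such that
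\[
\sum_{s\in S}\bigl(F_s(y)-F_s(sy)\bigr)=1\qquad\text{for all }y\in K.
\]
If $G$ is finitely generated, any finite generating set $S$ will do.
\end{lem}

\begin{proof}
By weak$^*$ compactness, some finite set $S$ preserves no probability measure. There is then $c>0$ such that $\sum_s\norm{\nu-s\nu}\geqslant c\norm\nu$ for all $\nu\in C(K)^*$. Otherwise we could find almost $S$-invariant $\nu_n$ of norm $1$, and a weak$^*$ accumulation point of the $|\nu_n|$ would be an $S$-invariant probability measure. So the operator $C(K)^S\to C(K)$ in the statement has an adjoint which is bounded below. Hence it is surjective.
\end{proof}

In the opposite direction, flows pair with asymptotic centers. Let $G$ be a discrete group with a finite symmetric generating set $S$. We consider pairs of $\mu\in\ell^1(G)$ and $J\in\ell^1(G)^{S\times S}$ satisfying
\begin{equation}\label{eq: transport}
\mu-\mu s^{-1}=\sum_{t\in S}\bigl(J_{s,t}-t^{-1}J_{s,t}\bigr)\qquad\text{for all }s\in S.
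\end{equation}

\begin{lem}\label{lem: parts}
If $\Phi$ is an asymptotically invariant flow of divergence $1$ and $(\mu,J)$ satisfies \eqref{eq: transport}, then
\[
\sum_{x\in G}\mu(x)=\sum_{s,t\in S}\langle\Phi_s-t\Phi_s,\,J_{s,t}\rangle.
\]
\end{lem}

\begin{proof}
For a finitely supported flow $\Theta$, summation by parts gives
\[
\langle\dv\Theta,\mu\rangle=\sum_s\langle\Theta_s,\,\mu-\mu s^{-1}\rangle=\sum_{s,t}\langle\Theta_s-t\Theta_s,\,J_{s,t}\rangle.
\]
Take $\Theta=\chi_R\Phi$, where $\chi_R(x)=\max(0,1-|x|/R)$ and $|x|$ is the word length. Multiplying $x$ by a generator on either side changes $\chi_R(x)$ by at most $1/R$. Also, $|\Phi_s(x)|=O(1+|x|)$, because the functions $\Phi_s-t\Phi_s$ are bounded. Therefore $\dv\Theta$ and $\Theta_s-t\Theta_s$ are bounded uniformly in $R\geqslant1$. As $R\to\infty$, they converge pointwise to $1$ and to $\Phi_s-t\Phi_s$, and the lemma follows by dominated convergence.
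\end{proof}

\begin{exa}
The uniform measures on distinct finite conjugacy classes form an asymptotic center. So do the uniform measures on sets $F_n$ contained in the ball of radius $R_n\to\infty$ with $|F_ns\,\triangle\,F_n|=O(|F_n|/R_n)$, when $G$ is infinite.

For a non-amenable example with infinite conjugacy classes, let $G=\mathbb F_2\wr\Z$, generated by the shift $t$ and the copy of $\mathbb F_2$ at the origin. Fix $a\neq e$ in that copy, and let $\mu_n$ be the uniform measure on the elements $a_i=t^iat^{-i}$, $1\leqslant i\leqslant n$. Then $\mu_n$ commutes with $\mathbb F_2$, while $\mu_nt-t\mu_n=\frac1n(a_1t-a_{n+1}t)$ has bounded transport cost. As $\norm{\mu_n-s\mu_n}_T\leqslant1$ for each generator $s$, this is an asymptotic center.
\end{exa}

\section{Differential forms on symmetric spaces}\label{sec: forms}

Let $G$ be as in Theorem~\ref{thm: all degrees} and let $X$ be its symmetric space, of dimension $d$ and rank $r$, with volume form $\vol$. All differential forms are continuous, and exterior derivatives are taken in the sense of distributions. If both $\eta$ and $d\eta$ are continuous, then Stokes' formula holds for $\eta$ on piecewise smooth chains, as one sees by mollifying in a global chart.

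Let $Z^m$ be the space of closed $m$-forms vanishing at infinity, with the supremum norm. By Example~\ref{exa: c0}, it is a separable mixing $G$-module. The first lemma provides the analogue of an asymptotically invariant flow.

\begin{lem}\label{lem: primitive}
There is a smooth $(d-1)$-form $\varphi$ on $X$ such that $d\varphi=\vol$ and $g\varphi-\varphi\in Z^{d-1}$ for all $g\in G$.
\end{lem}

\begin{proof}
For a unit tangent vector $u$, write the eigenvalues of the Jacobi operator $R(\cdot,u)u$ on $u^\perp$ as $-\lambda_1^2,\ldots,-\lambda_{d-1}^2$ with $\lambda_i\geqslant0$, and put $\Lambda(u)=\sum_i\lambda_i$. The function $\Lambda$ is continuous, and it is invariant under $G$ and under the geodesic flow. Since the Ricci curvature is negative and $X$ is homogeneous, $\Lambda$ has a positive lower bound.

In polar coordinates around $o\in X$, the volume density is
\[
\theta_u(t)=\prod_{i=1}^{d-1}\frac{\sinh(\lambda_it)}{\lambda_i},
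\]
where a factor with $\lambda_i=0$ is read as $t$. Let $u_o(x)$ be the unit vector at $x$ pointing away from $o$, and define a vector field by
\[
Y_o(x)=\Bigl(\int_0^\rho\frac{\theta_u(\rho-t)}{\theta_u(\rho)}\,dt\Bigr)\,u_o(x),\qquad x=\exp_o(\rho u).
\]
The form $\varphi=\iota_{Y_o}\vol$ is the primitive of $\vol$ given by the Poincar\'e lemma in normal coordinates at $o$. In particular it is smooth.

From $\lambda\leqslant\lambda\coth(\lambda t)\leqslant\lambda+1/t$ we obtain, for $0\leqslant t<\rho$,
\[
e^{-\Lambda(u)t}(1-t/\rho)^{d-1}\leqslant\frac{\theta_u(\rho-t)}{\theta_u(\rho)}\leqslant e^{-\Lambda(u)t}.
\]
Hence the integral converges to $1/\Lambda(u)$ as $\rho\to\infty$, uniformly in $u$. In other words, $Y_o-u_o/\Lambda(u_o)$ vanishes at infinity. By non-positive curvature, the angle between $u_o(x)$ and $u_{go}(x)$ tends to $0$ as $x\to\infty$. By homogeneity, $u\mapsto u/\Lambda(u)$ has the same modulus of continuity on all unit tangent spheres. It follows that $gY_o-Y_o=Y_{go}-Y_o$ vanishes at infinity. So does the closed form $g\varphi-\varphi$.
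\end{proof}

The second lemma uses the contracting flow familiar from P.~Pansu's work on $L^p$-cohomology~\cite{pansu}.

\begin{lem}\label{lem: poincare}
If $m>r$, then every $\omega\in Z^m$ is the exterior derivative of an $(m-1)$-form vanishing at infinity.
\end{lem}

\begin{proof}
Identify $X$ with the Iwasawa subgroup $NA$, carrying a left-invariant metric. Let $\xi$ be a unit vector in the open positive Weyl chamber of $\mathfrak a$, viewed as a left-invariant vector field. Its flow $f_t$ is right multiplication by $\exp(t\xi)$. In a left-invariant frame, the differential of $f_t$ is ${\rm Ad}(\exp(-t\xi))$. This is the identity on the $r$-dimensional space $\mathfrak a$, and it contracts $\mathfrak n$ exponentially.

Since $m>r$, there are $C,c>0$ with $\norm{f_t^*\omega}_\infty\leqslant Ce^{-ct}\norm\omega_\infty$ for $t\geqslant0$. For each $T$, the form
\[
\eta_T=-\int_0^T\iota_\xi f_t^*\omega\,dt
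\]
is continuous and vanishes at infinity, and Cartan's formula gives $d\eta_T=\omega-f_T^*\omega$. As $T\to\infty$, the forms $\eta_T$ converge uniformly to the required primitive.
\end{proof}

Now let $\Gamma\leqslant G$ be a torsion-free cocompact lattice. Lift a smooth triangulation of the closed oriented manifold $M=\Gamma\backslash X$ to $X$, and let $C_*$ be its simplicial chain complex. This is a finite free resolution of $\Z$ over $\Z\Gamma$. Chain homotopy equivalences between free resolutions induce continuous maps on cochains. So, for any Banach $\Gamma$-module $V$, the complex $\Hom_\Gamma(C_*,V)$ computes $\bar H^*(\Gamma,V)$. We denote its differential by $\delta$.

Each oriented $p$-simplex $\sigma$ has an oriented dual cell $\sigma^*$ of dimension $d-p$. If $a$ is an equivariant $p$-cochain whose values are $(d-p)$-forms on $X$, we define its \emph{trace} by
\[
\tau_p(a)=\sum_{\sigma\bmod\Gamma}\ \int_{\sigma^*}a(\sigma).
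\]
The sum is finite, and it does not depend on the choice of representatives or of their orientations.

\begin{lem}\label{lem: trace}
Let $a$ be an equivariant $p$-cochain whose values are $(d-p-1)$-forms with continuous exterior derivative. Then $\tau_{p+1}(\delta a)=\pm\tau_p(da)$.
\end{lem}

\begin{proof}
We have $\partial\sigma^*=\pm\sum_\kappa[\kappa:\sigma]\,\kappa^*$, where $\kappa$ runs over the $(p+1)$-simplices, $[\kappa:\sigma]$ is the incidence number, and the sign depends only on $p$ and $d$. By Stokes' formula and equivariance, both sides equal, up to sign, the sum of $[\kappa:\sigma]\int_{\kappa^*}a(\sigma)$ over the $\Gamma$-orbits of incident pairs $(\sigma,\kappa)$.
\end{proof}

\section{Proofs of the main statements}\label{sec: proofs}

\begin{proof}[Proof of Theorem~\ref{thm: all degrees}]
By Borel's theorem, $G$ has a cocompact lattice, and by Selberg's lemma every such lattice is virtually torsion-free. In view of Example~\ref{exa: permanence} and \eqref{eq: shapiro}, we may thus assume that $H=\Gamma$ is a torsion-free cocompact lattice.

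We construct cocycles $c_n\in\Hom_\Gamma(C_n,Z^{d-n})$, for $1\leqslant n\leqslant d-r$, with
\begin{equation}\label{eq: trace}
\tau_n(c_n)=\pm\vol(M)\neq0.
\end{equation}
Choose representatives $x$ for the orbits of vertices and put $a_0(\gamma x)=\gamma\varphi$, with $\varphi$ as in Lemma~\ref{lem: primitive}. Then $c_1=\delta a_0$ is a cocycle with values in $Z^{d-1}$. The cells dual to the vertices tile $X$, so Lemma~\ref{lem: trace} gives $\tau_1(c_1)=\pm\tau_0(da_0)=\pm\vol(M)$.

Suppose that $c_n$ has been constructed and that $n<d-r$. Since $C_n$ is free, Lemma~\ref{lem: poincare} provides an equivariant $n$-cochain $a_n$ with $da_n=c_n$ whose values vanish at infinity. Put $c_{n+1}=\delta a_n$. Then $\delta c_{n+1}=0$ and $dc_{n+1}=\delta c_n=0$, so $c_{n+1}$ is a cocycle with values in $Z^{d-n-1}$. By Lemma~\ref{lem: trace}, it again satisfies \eqref{eq: trace}.

By Lemma~\ref{lem: interpolation}, the cocycle $c_n$ takes its values in a separable reflexive mixing $\Gamma$-module $V_n\subseteq Z^{d-n}$. The trace $\tau_n$ is a continuous functional on $\Hom_\Gamma(C_n,V_n)$. The elements of $V_n$ are closed forms, so Lemma~\ref{lem: trace} shows that $\tau_n$ vanishes on the coboundaries, and hence on their closure. By \eqref{eq: trace},
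\[
\bar H^n(\Gamma,V_n)\neq0\qquad\text{for }1\leqslant n\leqslant d-r.
\]

The remaining degrees follow from Poincar\'e duality. The chain complex $D_*$ of the dual cells is another finite free resolution. Up to signs, the Banach dual of the complex $\Hom_\Gamma(C_*,V_n)$ is $\Hom_\Gamma(D_{d-*},V_n^*)$. In the latter, $\tau_n$ is a cocycle of degree $d-n$. It is not a limit of coboundaries, because these all vanish on the cocycle $c_n$. Therefore $\bar H^{d-n}(\Gamma,V_n^*)\neq0$.

We have now covered the degrees from $1$ to $d-r$ and from $r$ to $d-1$. There is no gap between them, since $d-r=\dim N\geqslant r$. The module $V=\bigoplus_{n=1}^{d-r}(V_n\oplus V_n^*)$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cat0}]
The group $L={\rm Isom}(X)$ is second countable and locally compact, with the proper length function $\ell(g)=d(go,o)$. Apply Lemma~\ref{lem: no measure} to the image of $G$ in $L$, acting on $\overline X$. We obtain a finite subset $S$ of that image and functions $F_s\in C(\overline X)$. Define
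\[
\Phi_s(x)=F_s(x^{-1}o),\qquad x\in L.
\]
Since $\Phi_s(xs^{-1})=F_s(sx^{-1}o)$, we have $\dv\Phi=1$. Moreover,
\[
(g\Phi-\Phi)_s(x)=F_s(x^{-1}go)-F_s(x^{-1}o),
\]
and the two points on the right are at distance $\ell(g)$. If a sequence in $X$ converges to a point of $\partial X$, then any sequence at bounded distance from it has the same limit. Hence $g\Phi-\Phi\in C_0(L)^S$. For the same reason each $F_s$ is uniformly continuous on $X$, so $g\Phi-\Phi$ depends continuously on $g$.

Pull back the action of Lemma~\ref{lem: flow} to $G$. It does not almost fix a point, because $S$ lies in the image of $G$. The other assertions hold because the action of $L$ is proper and has mixing linear part.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: linear}]
A group as in Theorem~\ref{thm: cat0} has unbounded orbits in $X$, since it fixes no point. So every orbit in the isometric module $V$ accumulates weakly at $0$, and the group fails $\WAP$.

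A non-amenable connected Lie group has a non-compact simple quotient with trivial center. Theorem~\ref{thm: cat0} applies to the action on the corresponding symmetric space. Together with \cite{ct}, this proves (a).

Let $G$ be a finitely generated linear group which is not virtually solvable. Property $\WAP$ passes to subgroups of finite index~\cite{ct}, so we are free to replace $G$ by one. By the proof of the Tits alternative \cite[\S4]{tits}, we may then assume that $G$ has an irreducible representation on $k^m$, with $k$ a local field and $m\geqslant2$, whose image is Zariski connected and contains a proximal element $g_0$. Let $P$ be the attracting line of $g_0$ and $Q$ its repelling hyperplane. Let $X$ be the symmetric space or building of ${\rm PGL}_m(k)$. We check the hypothesis of Theorem~\ref{thm: cat0} by an argument going back to Furstenberg.

The orbits of $G$ in $X$ are unbounded, so an invariant probability measure on $\overline X$ would be carried by $\partial X$. A point of $\partial X$ determines a flag in $k^m$. We would thus get an invariant probability measure on a Grassmannian of non-zero proper subspaces. By Poincar\'e recurrence, some such subspace $U$ is recurrent under every conjugate $hg_0h^{-1}$, $h\in G$. For each $h$, this forces $hP\subseteq U$ or $U\subseteq hQ$. Both conditions are Zariski closed, so one of them holds for all $h\in G$. Either alternative contradicts irreducibility. Hence $G$ fails $\WAP$. Together with \cite{ct}, this proves (b).

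Inducing from the finite index subgroup, we also obtain (c) for groups that are not virtually solvable. An infinite virtually solvable group does not have property~(T), and in that case (c) holds with a Hilbert space by \cite{shalom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: criterion}]
Lemma~\ref{lem: flow} with $L=G$ gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(3). Let $b\colon G\to V$ be a cocycle which is not a limit of coboundaries. By the Hahn--Banach theorem, applied in $V^S$, there are $\psi_s\in V^*$ with
\[
\sum_s\psi_s(b(s))=1\qquad\text{and}\qquad\sum_s\psi_s(sv-v)=0\quad\text{for all }v\in V.
\]
Put $\Phi_s(x)=-\psi_s(b(x^{-1}))$. The identity $b(sx^{-1})=b(s)+sb(x^{-1})$ gives $\dv\Phi=1$. The identity $b(x^{-1}g)=b(x^{-1})+x^{-1}b(g)$ gives
\[
(\Phi-g\Phi)_s(x)=\psi_s\bigl(x^{-1}b(g)\bigr),
\]
which vanishes at infinity since $V$ is mixing.

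(3)$\Rightarrow$(4). Suppose that $(\mu_n)$ is an asymptotic center. Choose a bounded sequence $J^n\in\ell^1(G)^{S\times S}$ such that $(\mu_n,J^n)$ satisfies \eqref{eq: transport}. After passing to a subsequence, $J^n$ has a weak$^*$ limit $J$. As $\mu_n\to0$ pointwise, the pair $(0,J)$ also satisfies \eqref{eq: transport}. The functions $k_{s,t}=\Phi_s-t\Phi_s$ lie in $c_0(G)$, so Lemma~\ref{lem: parts} yields the contradiction
\[
1=\lim_n\langle k,J^n\rangle=\langle k,J\rangle=0.
\]

(4)$\Rightarrow$(3), for non-amenable $G$. By Reiter's criterion there is a constant $C$ such that $\norm\mu_1\leqslant C\sum_s\norm{\mu-\mu s^{-1}}_1$ for all $\mu\in\ell^1(G)$. Hence
\begin{equation}\label{eq: reiter}
\norm\mu_1\leqslant2C\norm J_1\qquad\text{whenever $(\mu,J)$ satisfies \eqref{eq: transport}.}
\end{equation}
Let $Y\subseteq\ell^1(G)^{S\times S}$ be the space of all $J$ that occur in such a pair. By \eqref{eq: reiter}, $J$ determines $\mu$, so $m(J)=\sum_x\mu(x)$ is a well-defined linear functional on $Y$. Since $S$ generates $G$, the map
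\[
\partial\colon(\R G)^S\to\R G,\qquad(J_t)\mapsto\sum_t(J_t-t^{-1}J_t),
\]
has the augmentation ideal as its image. In particular, \eqref{eq: transport} has a finitely supported solution for each point mass $\mu=\delta_x$, and so $m\neq0$.

We claim that $\ker m$ is weak$^*$ closed in $\ell^1(G)^{S\times S}$. By the Krein--\v Smulian theorem and the separability of $c_0(G)$, it suffices to consider a bounded sequence $J^n\in\ker m$ with weak$^*$ limit $J$. By \eqref{eq: reiter}, the corresponding $\mu_n$ are bounded in $\ell^1(G)$. So we may assume that they converge pointwise to some $\mu\in\ell^1(G)$. Then $(\mu,J)$ satisfies \eqref{eq: transport}, and $J\in Y$. If $m(J)$ were non-zero, the sequence $(\mu-\mu_n)/m(J)$ would be an asymptotic center. Hence $m(J)=0$, which proves the claim.

The Hahn--Banach theorem now gives $k\in c_0(G)^{S\times S}$ such that
\[
\langle k,J\rangle=m(J)\qquad\text{for all }J\in Y.
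\]
Fix $s\in S$. Taking $\mu=0$, we see that the functional $(J_t)\mapsto\sum_t\langle k_{s,t},J_t\rangle$ on $(\R G)^S$ vanishes on $\ker\partial$. It is therefore the composition of $\partial$ with a linear functional on $\R G$, that is, with a function $\Phi_s$ on $G$. This means that $\Phi_s-t\Phi_s=k_{s,t}$ for all $t\in S$, so the flow $\Phi$ is asymptotically invariant. Finally, taking $\mu=\delta_x$ and a finitely supported solution $J$ of \eqref{eq: transport}, we get
\[
\dv\Phi(x)=\sum_s\langle\Phi_s,\,\delta_x-\delta_{xs^{-1}}\rangle=\langle k,J\rangle=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: pp}]
Let $A$ be the algebra of bounded functions $F$ on $G$ such that $x\mapsto F(xg)-F(x)$ lies in $c_0(G)$ for every $g\in G$. By a characterization due to N.~Ozawa \cite[Theorem~4.3]{bip}, an infinite group is properly proximal if and only if there is no left-invariant state on $A/c_0(G)$. A left-invariant state on $A$ would vanish on $c_0(G)$, so $A$ has none either. Apply Lemma~\ref{lem: no measure} to the spectrum of $A$. With the resulting $F_s\in A$, the flow $\Phi_s(x)=F_s(x^{-1})$ is asymptotically invariant and has divergence~$1$.
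\end{proof}

\end{document}
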